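\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\begin{document}
\title{A short proof of the improved discrete $p$-Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the improved discrete $p$-Hardy
inequality of Fischer, Keller and Pogorzelski. A single induction shows, for
all real $p>1$ at once, that their weight is a series with strictly positive
coefficients whose first term is the classical Hardy weight.
\\[2mm]
\noindent 2020 {\em Mathematics Subject Classification.}
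Primary 26D15; Secondary 39A12
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Hardy's inequality grew out of his work on Hilbert's double series theorem,
\cite{Hardy20}, and owes its sharp constant to Landau; the story is told in
\cite{KMP06}. Among its many proofs we mention the short ones by Elliott
\cite{Elliott26}, Lef\`evre \cite{Lef20} and Gadjev \cite{Gad26}.
Throughout, let $1<p<\infty$ and $q=p/(p-1)$, and let $C_c(\NN)$ be the space
of finitely supported complex functions $\phi$ on $\NN=\{1,2,\ldots\}$,
extended by $\phi(0)=0$. In difference form the inequality reads
\[
\sum_{n=1}^\infty\abs{\phi(n)-\phi(n-1)}^p\ge
\sum_{n=1}^\infty w_p^H(n)\abs{\phi(n)}^p,
\qquad w_p^H(n)=\frac{1}{(qn)^p}.
\]
Although the constant $q^{-p}$ is sharp, the weight $w_p^H$ can be enlarged
at every point. This was found for $p=2$ by Keller, Pinchover and Pogorzelski
\cite{KPP18}, and for general $p$ by Fischer, Keller and Pogorzelski
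\cite{FKP}. The purpose of this note is to give a short proof of the main
theorem of \cite{FKP}, in the following stronger form.

\begin{theorem}\label{thm}
Let $p>1$, and for $n\in\NN$ put
\[
w_p(n)=\left(1-\left(1-\frac1n\right)^{1/q}\right)^{p-1}
-\left(\left(1+\frac1n\right)^{1/q}-1\right)^{p-1}.
\]
\begin{itemize}
\item[(a)] Every $\phi\in C_c(\NN)$ satisfies
\[
\sum_{n=1}^\infty\abs{\phi(n)-\phi(n-1)}^p\ge
\sum_{n=1}^\infty w_p(n)\abs{\phi(n)}^p.
\]
\item[(b)] For every $n\in\NN$ one has $w_p(n)>w_p^H(n)>0$.
\item[(c)] There are numbers $c_k>0$, with $c_0=q^{-p}$, such that
\[
w_p(n)=\sum_{k\in2\NN_0}c_k\,n^{-k-p}\qquad\text{for all }n\in\NN.
\]
\end{itemize}
\end{theorem}

In \cite{FKP}, part (c) is proved for integer $p$ and conjectured for all
$p>1$. Most of that paper is spent on (b), with separate estimates for $n=1$
and, when $n\ge2$, for three ranges of $p$. The conjecture was settled by
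\v{S}tampach and Waclawek \cite{SW25}, who thereby gave a second proof of (b).
They use the Phragm\'en--Lindel\"of principle, the representation theorem for
Herglotz--Nevanlinna functions, a study of boundary values for two ranges of
$p$ and, at $n=1$, Littlewood's Tauberian theorem. Their method also gives an
integral formula for $w_p$, which we do not recover.

The proof below uses only convexity and basic facts on power series. It treats
all $p$ and all $n$ together. As in \cite{FKP,SW25}, we write $w_p$ in terms of
the odd part of $f^{p-1}$ for an explicit power series $f$. The binomial
expansion of $f^{p-1}$ in powers of $f-1$, which appears in both papers, has
terms of both signs unless $p$ is an integer. We expand
$\exp((p-1)\log f)$ instead. The coefficients of $f$ are log-convex, and this
makes every term of the new expansion positive.

That log-convexity has this effect is classical, see Lemma~\ref{l:log} and the
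references given there. Our contribution is the observation that it applies to
$w_p$ and yields (b) and (c) at once.

\begin{example}
By (a) and (c), every partial sum of the series is again a Hardy weight. The
first two terms, already computed in \cite{FKP}, give the weight
\[
\frac{1}{(qn)^p}\left(1+\frac{3p-1}{8p}\,\frac1{n^2}\right),
\]
see Remark~\ref{r:c2}. For $p=2$ this is $\frac{1}{4n^2}+\frac{5}{64n^4}$, and
for $p=3$ it is $\frac{8}{27n^3}+\frac{8}{81n^5}$.
\end{example}

\section{Proof of the Hardy inequality}\label{sec:Hardy}

This section is the argument of \cite{FKP} in condensed form. Its one estimate,
\eqref{e:edge}, is a version of \cite[Lemma~2.6]{FS08}, which we read off from
convexity.

\begin{proposition}\label{p:Hardy}
The weight $w_p$ satisfies the inequality in Theorem~\ref{thm}\,(a).
\end{proposition}

\begin{proof}
For $0<t<1$ and $y,z\ge0$, convexity of the $p$-th power gives
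\[
(y+z)^p=\Bigl(t\,\frac yt+(1-t)\,\frac z{1-t}\Bigr)^p
\le\frac{y^p}{t^{p-1}}+\frac{z^p}{(1-t)^{p-1}}.
\]
Put $t_n=(1-1/n)^{1/q}$. For $n\ge2$ take $t=t_n$, $y=\abs{\phi(n-1)}$ and
$z=\abs{\phi(n)-\phi(n-1)}$. Since $\abs{\phi(n)}\le y+z$, we obtain
\begin{equation}\label{e:edge}
\abs{\phi(n)-\phi(n-1)}^p\ge(1-t_n)^{p-1}\abs{\phi(n)}^p
-\bigl(t_n^{-1}-1\bigr)^{p-1}\abs{\phi(n-1)}^p.
\end{equation}
For $n=1$ the same holds without the last term, as $t_1=0$ and $\phi(0)=0$.
Now sum over $n$. Because $t_{n+1}^{-1}=(1+1/n)^{1/q}$, the total coefficient of
$\abs{\phi(n)}^p$ on the right is
$(1-t_n)^{p-1}-(t_{n+1}^{-1}-1)^{p-1}=w_p(n)$.
\end{proof}

\section{Proof of the series expansion}\label{sec:series}

The next lemma is known in probability theory as the infinite divisibility of
log-convex distributions on $\NN_0$, see Steutel \cite{Ste70} and Warde and
Katti \cite{WK71}. The recursion in its proof is Katti's \cite{Kat67}, and the
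induction goes back in essence to Kaluza \cite{Kal28}. We give the proof in
full.

\begin{lemma}\label{l:log}
Let $a_0=1,a_1,a_2,\ldots$ be strictly positive and summable, with
$a_{k+1}/a_k$ non-decreasing in $k$. Then $f(x)=\sum_{k\ge0}a_kx^k$ is strictly
positive on $[-1,1]$, and for every $r>0$ there are $d_k>0$, with $d_1=ra_1$,
such that
\[
f(x)^r=\sum_{k=0}^\infty d_kx^k\qquad\text{for all }x\in[-1,1].
\]
\end{lemma}

\begin{proof}
Define $b_1,b_2,\ldots$, which will be the coefficients of $\log f$, by the
recursion
\begin{equation}\label{e:rec}
ka_k=\sum_{j=1}^kjb_j\,a_{k-j},\qquad k\ge1.
\end{equation}
Then $b_1=a_1>0$. Suppose that $b_1,\ldots,b_k>0$. For $1\le j\le k$ we have
$a_{k+1-j}\le(a_{k+1}/a_k)\,a_{k-j}$. Hence \eqref{e:rec}, used first for $k+1$
and then for $k$, gives
\[
(k+1)(a_{k+1}-b_{k+1})=\sum_{j=1}^kjb_j\,a_{k+1-j}
\le\frac{a_{k+1}}{a_k}\sum_{j=1}^kjb_j\,a_{k-j}=ka_{k+1}.
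\]
So $b_{k+1}\ge a_{k+1}/(k+1)>0$, and by induction all $b_k$ are positive.

Keeping only the term $j=k$ in \eqref{e:rec} now shows $b_k\le a_k$. Thus
$h(x)=\sum_{k\ge1}b_kx^k$ converges absolutely and uniformly on $[-1,1]$.
Equation \eqref{e:rec} says that $f'=h'f$ on $(-1,1)$, so $fe^{-h}$ is constant
there, equal to $1$. By continuity, $f=e^h>0$ on $[-1,1]$, and
\[
f(x)^r=\sum_{m=0}^\infty\frac{r^m}{m!}\Bigl(\sum_{k=1}^\infty b_kx^k\Bigr)^m.
\]
We may multiply out and collect powers of $x$, since the absolute values of the
resulting terms add up to at most $e^{rh(1)}$. Every term has a positive
coefficient. Hence $d_0=1$, $d_1=rb_1=ra_1$ and $d_k\ge rb_k>0$ for $k\ge 2$.
\end{proof}

It remains to find a suitable $f$ in the formula for $w_p$.

\begin{proposition}\label{p:series}
The weight $w_p$ has the expansion in Theorem~\ref{thm}\,(c).
\end{proposition}

\begin{proof}
Consider the continuous function on $[-1,1]$ given by $f(0)=1$ and
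\[
f(x)=q\,\frac{1-(1-x)^{1/q}}{x},\qquad x\ne0.
\]
By the binomial series, $f(x)=\sum_{k\ge0}a_kx^k$ for $\abs x<1$, where
$a_k=(-1)^kq\binom{1/q}{k+1}$. In other words,
\[
a_0=1,\qquad\frac{a_{k+1}}{a_k}=\frac{k+1/p}{k+2}.
\]
These ratios are positive and increase with $k$, and $a_1=1/(2p)$. Letting
$x\uparrow1$ gives $\sum_ka_k=q<\infty$ by monotone convergence, so the series
represents $f$ on all of $[-1,1]$. Lemma~\ref{l:log} with $r=p-1$ therefore
yields $f(x)^{p-1}=\sum_{k\ge0}d_kx^k$ on $[-1,1]$, with $d_k>0$ and
$d_1=(p-1)/(2p)=1/(2q)$. By the definitions of $w_p$ and $f$, for every
$n\in\NN$,
\[
w_p(n)=\frac{f(1/n)^{p-1}-f(-1/n)^{p-1}}{(qn)^{p-1}}
=\frac{2}{q^{p-1}}\sum_{k\in2\NN_0}d_{k+1}\,n^{-k-p}.
\]
This is the claim, with $c_k=2q^{1-p}d_{k+1}>0$ and $c_0=2q^{1-p}d_1=q^{-p}$.
\end{proof}

\begin{remark}\label{r:c2}
The proof also computes the coefficients. For instance, \eqref{e:rec} gives
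$b_1=\frac1{2p}$, $b_2=\frac{4p+1}{24p^2}$ and $b_3=\frac{2p+1}{24p^2}$. With
$r=p-1$ we get $d_3=rb_3+r^2b_1b_2+\frac16r^3b_1^3=\frac{3p-1}{16pq}$, and so
$c_2=q^{-p}\,\frac{3p-1}{8p}$.
\end{remark}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Parts (a) and (c) are Propositions~\ref{p:Hardy} and~\ref{p:series}. The first
term of the series in (c) is $q^{-p}n^{-p}=w_p^H(n)$ and all further terms are
strictly positive, which proves (b).
\end{proof}

\end{document}
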